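\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NI}{\noindent}
\newcommand{\MS}{\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Mass linear functions as relations among moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De$ be a simple polytope. A linear function is ``mass linear'' if its
value at the center of mass of $\De$ varies linearly as the facets move
parallel to themselves. It is ``essential'' if the symmetries of $\De$ do not
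account for this. McDuff and Tolman classified the smooth polytopes of
dimension $\le 3$ with nonzero mass linear functions, and found that essential
ones occur only on one family of triangular prisms.

We give a short, self-contained proof of their classification. Mass linear
functions are the linear relations among the moments of $\De$ about its facets.
Differentiating a relation twice shows that, in any dimension, an essential
function forces three inequivalent facets to meet all the others. In dimension
$3$ only the triangular prism survives, because $K_{3,3}$ is not planar, and
there a dimension count produces the essential function. The same argument
settles the nonsmooth $3$-dimensional case.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

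We first recall the definitions of McDuff--Tolman \cite{MT1} and state their
classification. The results behind our proof are described in \S\ref{ss:add},
and the background in \S\ref{ss:geom}.

Fix a real vector space $\ft$ of dimension $n$. We write an $n$-dimensional
polytope in $\ft^*$ as
$$
\De=\De(\ka)=\{x\in\ft^*\mid y_1(x)\ge0,\dots,y_N(x)\ge 0\},
\qquad y_i(x)=\ka_i-\langle\eta_i,x\rangle,
$$
with one inequality for each facet $F_i=\De\cap\{y_i=0\}$. The $\eta_i\in\ft$
are the {\bf outward conormals} and the $\ka_i\in\R$ are the {\bf support
numbers}. Put $F_I=\bigcap_{i\in I}F_i$. All polytopes are {\bf simple}: each
vertex lies on just $n$ facets. The {\bf chamber} $\Cc\subset\R^N$ is the
connected open set through which $\ka$ can move without changing which $F_I$ are
empty. Given a lattice $\ell\subset\ft$, we call $\De$ {\bf smooth} if the
conormals can be chosen so that those at each vertex form a basis of $\ell$.
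Affine equivalent polytopes are identified. In the smooth case, affine
equivalences and symmetries must have linear parts that preserve the dual
lattice $\ell^*$. We write $\De_k$ for the $k$-simplex.

\begin{example}\label{ex:Y}
For $a=(a_1,a_2)\in\Z^2$, let $Y_a$ be the smooth polytope with conormals
$$
\eta_1=-e_1,\quad \eta_2=-e_2,\quad \eta_3=e_1+e_2,\quad \eta_4=-e_3,\quad
\eta_5=a_1e_1+a_2e_2+e_3
$$
that is given, up to translation, by
$$
x_1\ge0,\quad x_2\ge 0,\quad x_1+x_2\le s,\quad 0\le x_3\le h-a_1x_1-a_2x_2 .
$$
Here $s=\ka_1+\ka_2+\ka_3$ and $h=\ka_4+\ka_5+a_1\ka_1+a_2\ka_2$, and the
chamber consists of the $\ka$ for which $s$, $h$, $h-a_1s$ and $h-a_2s$ are
positive.
\end{example}

\begin{defn}
Let $c(\ka)$ be the center of mass of $\De(\ka)$. A linear function $H\in\ft$ is
{\bf mass linear} if there are constants $\ga_i$ and $C$ with
$\langle H,c(\ka)\rangle=\sum\ga_i\ka_i+C$ on $\Cc$. The $\ga_i$ are its
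{\bf coefficients}, and $F_i$ is {\bf asymmetric} if $\ga_i\ne0$.
\end{defn}

\begin{defn}
A {\bf robust symmetry} is a family of affine automorphisms $\phi_\ka$ of the
polytopes $\De(\ka)$, $\ka\in\Cc$, with a common linear part. Two facets are
{\bf equivalent}, written $F_i\sim F_j$, if a robust symmetry carries one to the
other. A function $H\in\ft$ is {\bf inessential} if it is a linear combination
of differences $\eta_i-\eta_j$ with $F_i\sim F_j$, and is {\bf essential}
otherwise.
\end{defn}

As in \cite{MT1}, the conormals are scaled so that robust symmetries permute
them. If $\De$ is smooth we use the primitive ones. In general the linear parts
of robust symmetries form a finite group, and one can use unit vectors for an
invariant inner product.

The next three theorems make up the classification; they are Theorems 1.3, 1.4
and (in slightly sharper form) 4.13 of \cite{MT1}.

\begin{thm}\label{thm:2}
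No polygon, smooth or otherwise, has an essential mass linear function. The
polygons with nonzero mass linear functions are precisely the triangles,
trapezoids and parallelograms.
\end{thm}

\begin{thm}\label{thm:3}
Every smooth $3$-dimensional polytope with an essential mass linear function is
one of the $Y_a$. The polytope $Y_a$ has such a function exactly if
$a_1a_2(a_1-a_2)\ne0$.
\end{thm}

Let $P$ be a smooth polygon, let $g$ be an affine function with integral slope,
and consider
\begin{equation}\label{eq:graph}
\{(u,z)\mid u\in P,\ 0\le z\le g(u)\}.
\end{equation}
This is a {\bf bundle over $\De_1$} if $g>0$ on $P$. It is a {\bf $1$-fold
expansion} if $g$ is one of the functions $y_i$ that define $P$.

\begin{thm}\label{thm:nonzero}
A smooth $3$-dimensional polytope has a nonzero mass linear function exactly if
it is a bundle over $\De_1$ or a $1$-fold expansion.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
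\subsection{Additional results}\label{ss:add}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A facet is {\bf pervasive} if no facet is disjoint from it. We deduce the
classification from the following statement, valid in all dimensions.

\begin{thm}\label{thm:perv}
A simple polytope with an essential mass linear function has three pairwise
inequivalent pervasive facets.
\end{thm}

By a {\bf prism} we mean a polytope combinatorially equivalent to
$\De_2\times\De_1$. We always label its quadrilateral facets $F_1,F_2,F_3$ and
its triangular facets $F_4,F_5$. Theorem~\ref{thm:3} is the smooth case of the
next result, which as far as we know is new.

\begin{thm}\label{thm:simple}
A simple $3$-dimensional polytope has an essential mass linear function exactly
if it is a prism in which no two of $F_1,F_2,F_3$ are equivalent.
\end{thm}

The method also gives a short proof of \cite[Thm.~1.20]{MT1}.

\begin{thm}\label{thm:all}
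For a simple or smooth polytope $\De$, each of the following implies the others:
\begin{enumerate}
\item[(i)] all linear functions are mass linear;
\item[(ii)] all linear functions are inessential;
\item[(iii)] $\De$ is a product of simplices;
\item[(iv)] no equivalence class of facets has a common point.
\end{enumerate}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Geometric motivation and earlier work}\label{ss:geom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A smooth polytope is the moment image of a symplectic toric manifold. McDuff and
Tolman show that, in the absence of essential mass linear functions, the
fundamental group of its K\"ahler isometry group injects into that of its
symplectomorphism group \cite[\S1.2]{MT1}. They treat $4$-dimensional polytopes
in \cite{MT2}. For related invariants of Hamiltonian loops see Shelukhin
\cite{Sh} and Vi\~na \cite{Vi}.

The proof of the classification in \cite{MT1} restricts mass linear functions to
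faces, studies flat facets, develops a structure theory of bundles and
expansions, and computes the center of mass of $Y_a$. We avoid these steps, and
assume no result from that paper, but several of our ingredients come from it.
Differentiation with respect to support numbers follows Timorin \cite{Tim} and
\cite[\S2.2]{MT1}. Lemma~\ref{le:rel} appears in the proofs of
\cite[Lemmas 2.5, 2.6]{MT1}. The equivalence of (a) and (d) in
Lemma~\ref{le:equiv}, with its reflection, is in \cite[\S3.1]{MT1}, and the idea
of subtracting an inessential function is \cite[Lemma 3.19]{MT1}. For disjoint
facets, identity \eqref{eq:key} below occurs in the proof of
\cite[Prop.~2.11]{MT1}, where it is used to prove flatness. McDuff
\cite[\S4]{Mc} develops such identities into a cohomological criterion for mass
linearity. Lemma~\ref{le:rigid} is an infinitesimal form of Minkowski's
uniqueness theorem, and is the degree one part of Timorin's description of the
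algebra defined by the volume polynomial. Lemma~\ref{le:smooth} is a small case
of \cite[Lemma 4.10]{MT1}; see also \cite{Kl,CLL}.

Our main observation is that \eqref{eq:key} also holds when there are only two
asymmetric facets, and that in both situations it says at once that the two
facets are equivalent. This gives Theorem~\ref{thm:perv}, which otherwise has to
be assembled from \cite[Lemma~3.19, Props.~3.25 and 4.4]{MT1} and the theory
leading up to them. The second new point is Lemma~\ref{le:three}, which finds
the essential functions without evaluating an integral.
\MS

\NI{\bf Organization of the paper.}
Theorem~\ref{thm:perv} is proved in \S\ref{s:basic}, and Theorems~\ref{thm:2},
\ref{thm:3}, \ref{thm:nonzero} and \ref{thm:simple} in \S\ref{s:low}. The
classification is then complete. In \S\ref{s:more} we recover the more detailed
lists of \cite[\S4]{MT1} and prove Theorem~\ref{thm:all}.

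%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic identities}\label{s:basic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we express mass linearity and equivalence of facets in terms of
moments, and then prove Theorem~\ref{thm:perv}. Everything applies both to
simple and to smooth polytopes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The volume and the moments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Define positive functions on $\Cc$ by
$$
V=\int_{\De(\ka)}dx,\qquad M_i=\int_{\De(\ka)}y_i\,dx .
$$
Translating $\De$ changes $\ka$ by an element of the $n$-dimensional subspace
$$
T=\{(\langle\eta_1,\xi\rangle,\dots,\langle\eta_N,\xi\rangle)\mid\xi\in\ft^*\}
\subset\R^N,
$$
and does not change $V$ or $M_i$. Write $\p_i=\p/\p\ka_i$ and
$\p_I=\prod_{i\in I}\p_i$.

\begin{lemma}\label{le:calc}
The functions $V$ and $M_i$ are homogeneous polynomials of degrees $n$ and
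$n+1$. Further:
\begin{enumerate}
\item[(i)] $\p_IV$ is a positive constant times the volume of the face $F_I$; in
particular $\p_iV>0$;
\item[(ii)] $\p_iM_i=V$;
\item[(iii)] $\p_i\p_jM_k=0$ if $F_i\cap F_j=\emptyset$ and $k\ne i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide $\De$ barycentrically, using the average of the vertices of each face.
These points are linear in $\ka$. The volume of a simplex of the subdivision is
a determinant of constant sign on $\Cc$, and the integral of $y_i$ over it is
this volume times the average of $y_i$ at its vertices. This proves the first
claim.

Let $f(x)$ be a polynomial that does not depend on the $\ka_i$ with $i\in I$.
Then
$$
\p_I\int_\De f=\int_{F_I}f,
$$
where Lebesgue measure on $F_I$ is scaled by a constant independent of $\ka$.
For $|I|=1$ this is the fundamental theorem of calculus. The general case
follows by induction: for $j\notin I$, varying $\ka_j$ moves one facet of $F_I$
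within the affine span of $F_I$ if $F_j$ meets $F_I$, and otherwise leaves $F_I$
alone. Taking $f=1$ gives (i), and taking $f=y_k$ gives (iii). Finally
$\p_iy_i=1$ and $y_i$ vanishes on $F_i$, so $\p_iM_i=V+\int_{F_i}y_i=V$.
\end{proof}

A {\bf relation} is a vector $\ga\in\R^N$ such that $\sum\ga_iM_i=0$
identically.

\begin{lemma}\label{le:rel}
The map $\ga\mapsto\sum\ga_i\eta_i$ is an isomorphism from the space of
relations to the space of mass linear functions. Its inverse takes a function to
its coefficients.
\end{lemma}

\begin{proof}
Since $M_i/V=\ka_i-\langle\eta_i,c\rangle$, the vector $\ga$ is a relation
exactly if $\langle\sum\ga_i\eta_i,c\rangle=\sum\ga_i\ka_i$. So a relation gives
a mass linear function with coefficients $\ga$. Conversely, suppose
$\langle H,c\rangle=\sum\ga_i\ka_i+C$. Dilating $\De$ shows that $C=0$.
Translating it by $\xi$ shows that
$\langle H,\xi\rangle=\sum\ga_i\langle\eta_i,\xi\rangle$. Thus
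$H=\sum\ga_i\eta_i$, and $\ga$ is a relation.
\end{proof}

\begin{lemma}\label{le:rigid}
If $b\in\R^N$ and $\sum b_k\p_kV=0$, then $b\in T$.
\end{lemma}

\begin{proof}
Move $\ka$ with velocity $b$. The derivatives of $V$ stay constant, so by
Lemma~\ref{le:calc}(i) each edge keeps its length. It also keeps its direction,
so its endpoints have the same velocity. As the edge graph is connected, all
vertices have one velocity $\xi$. At a vertex of $F_k$ this gives
$b_k=\langle\eta_k,\xi\rangle$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Equivalent facets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the moments detect equivalence.

\begin{lemma}\label{le:equiv}
For $i\ne j$, each of the following implies the others:
\begin{enumerate}
\item[(a)] $F_i\sim F_j$;
\item[(b)] $M_i=M_j$;
\item[(c)] the polynomials $\p_iV$ and $\p_jV$ are proportional;
\item[(d)] the conormals $\eta_k$ with $k\ne i,j$ do not span $\ft$.
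\end{enumerate}
When they hold, $\p_iV=\p_jV$, and there is $\xi\in\ft^*$, lying in $\ell^*$ in
the smooth case, with
\begin{equation}\label{eq:xi}
\langle\eta_i,\xi\rangle=1,\qquad\langle\eta_j,\xi\rangle=-1,\qquad
\langle\eta_k,\xi\rangle=0\quad(k\ne i,j).
\end{equation}
\end{lemma}

\begin{proof}
A robust symmetry taking $F_i$ to $F_j$ preserves volume and satisfies
$y_j\circ\phi_\ka=y_i$, so (a) implies (b). Applying $\p_i\p_j$ to (b) gives
$\p_jV=\p_iV$, and hence (c). If (c) holds, Lemma~\ref{le:rigid} provides
$\xi\ne0$ that annihilates $\eta_k$ for all $k\ne i,j$, which is (d).

Assume (d) and take such a $\xi$. Because $\De$ contains no ray, we can scale
$\xi$ so that $\langle\eta_i,\xi\rangle=1$ and $\langle\eta_j,\xi\rangle=-q<0$.
If $\De$ is smooth, then $\xi$ belongs to the basis dual to the conormals at a
vertex of $F_i\smallsetminus F_j$, and so is primitive in $\ell^*$. Likewise
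$-\xi/q$ is primitive, so $q=1$. In either case the affine map
$$
\phi_\ka(x)=x+\bigl(y_i(x)-y_j(x)/q\bigr)\,\xi
$$
interchanges $y_i$ with $y_j/q$ and fixes the other $y_k$. Its linear part is an
involution that is independent of $\ka$, and is integral in the smooth case.
Hence (a) holds, and our scaling of the conormals forces $q=1$.
\end{proof}

By (b) and Lemma~\ref{le:rel}, inessential functions are mass linear. They are
the mass linear functions whose coefficients sum to zero over each equivalence
class.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Asymmetric facets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here is the key step.

\begin{lemma}\label{le:key}
Let $\ga$ be a relation with $\ga_i\ne0$, and let $j\ne i$. Suppose either that
$F_i\cap F_j=\emptyset$ or that $\ga_k=0$ for all $k\ne i,j$. Then $F_i\sim F_j$
and $\ga_j=-\ga_i$.
\end{lemma}

\begin{proof}
Apply $\p_i\p_j$ to $\sum\ga_kM_k=0$. The terms with $k\ne i,j$ vanish, by
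Lemma~\ref{le:calc}(iii) or by hypothesis. By Lemma~\ref{le:calc}(ii), what
remains is
\begin{equation}\label{eq:key}
\ga_i\,\p_jV+\ga_j\,\p_iV=0 .
\end{equation}
So the positive functions $\p_iV$ and $\p_jV$ are proportional. By
Lemma~\ref{le:equiv} they are equal and $F_i\sim F_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:perv}]
Take an essential mass linear function. After subtracting an inessential one, we
may assume that each equivalence class contains at most one asymmetric facet.
The function is still nonzero and the $M_i$ are positive, so there are at least
two asymmetric facets. If there were only two, or if one of them were disjoint
from some facet, Lemma~\ref{le:key} would produce two equivalent asymmetric
facets. So there are at least three, and all are pervasive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes of dimension $2$ and $3$}\label{s:low}
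%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now read off the classification. Note that all facets of a simplex are
equivalent by Lemma~\ref{le:equiv}(d), so that a simplex has no essential mass
linear function.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Polygons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
A polygon with a pervasive edge is a triangle, so Theorem~\ref{thm:perv} rules
out essential mass linear functions. Hence there is a nonzero mass linear
function exactly if two edges are equivalent. By Lemma~\ref{le:equiv}(d) this
means that all remaining edges are parallel. So the polygon is a triangle or a
quadrilateral with two parallel sides.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Simple $3$-dimensional polytopes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The essential functions come from the following dimension count.

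\begin{lemma}\label{le:three}
On every prism, $M_1,M_2,M_3$ are linearly dependent.
\end{lemma}

\begin{proof}
The $M_i$ are quartic forms on the plane $\R^5/T$. On this plane $\p_4$ and
$\p_5$ are derivatives in nonzero directions, since $\p_4V,\p_5V>0$. Such a
derivative has a $1$-dimensional kernel on the binary forms of any given degree.
Hence the quartics killed by $\p_4\p_5$ form a space of dimension at most $2$.
Since $F_4\cap F_5=\emptyset$, this space contains $M_1,M_2,M_3$ by
Lemma~\ref{le:calc}(iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:simple}]
Suppose there is an essential mass linear function, and take the three pervasive
facets given by Theorem~\ref{thm:perv}. Two facets that meet share an edge, so
the graph recording which facets meet is planar. If there were three more
facets, it would contain $K_{3,3}$. Hence $N\le5$, and $\De$ is a simplex or a
prism. The simplex has been excluded, and the pervasive facets of a prism are
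$F_1,F_2,F_3$.

Conversely, suppose that $\De$ is a prism and no two of $F_1,F_2,F_3$ are
equivalent. A quadrilateral is not equivalent to a triangle, so each of them is
alone in its class. Therefore the nonzero relation given by
Lemma~\ref{le:three} does not sum to zero over every class, and defines an
essential mass linear function.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Smooth $3$-dimensional polytopes}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to see what the lattice adds.

\begin{lemma}\label{le:smooth}
On a smooth prism $\De$, the vector $\sigma=\eta_1+\eta_2+\eta_3$ is a multiple
of both $\eta_4$ and $\eta_5$. If $\sigma=0$, then $\De$ is one of the $Y_a$.
\end{lemma}

\begin{proof}
The images of $\eta_1,\eta_2,\eta_3$ in $\ell/\Z\eta_4$ are the conormals of the
triangle $F_4$, so they satisfy a linear equation with positive coefficients.
Any two of them form a basis, so each coefficient is an integer multiple of the
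others, and all three are equal. Thus $\sigma\in\Z\eta_4$, and similarly
$\sigma\in\Z\eta_5$.

If $\sigma=0$, use $-\eta_1,-\eta_2,-\eta_4$ as the basis $e_1,e_2,e_3$ of
$\ell$. Then $\eta_3=e_1+e_2$. Since $\eta_1,\eta_2,\eta_5$ is also a basis,
$\eta_5=a_1e_1+a_2e_2\pm e_3$ with $a\in\Z^2$, and the sign is $+$ because $\De$
is bounded. The three vertical edges of the prism have lengths $h$, $h-a_1s$ and
$h-a_2s$, so $\ka$ lies in the chamber of Example~\ref{ex:Y}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:3}]
If $\De$ has an essential mass linear function, then by
Theorem~\ref{thm:simple} it is a prism with $F_1\not\sim F_2$. By
Lemma~\ref{le:equiv}(d), the vectors $\eta_3,\eta_4,\eta_5$ span $\ft$. In
particular $\eta_4$ and $\eta_5$ are not parallel, so Lemma~\ref{le:smooth}
gives $\sigma=0$ and $\De=Y_a$.

On $Y_a$, the determinants $\det(\eta_k,\eta_4,\eta_5)$ for $k=1,2,3$ are, up to
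sign, $a_2$, $a_1$ and $a_1-a_2$. By Lemma~\ref{le:equiv}(d), they are all
nonzero exactly if no two of $F_1,F_2,F_3$ are equivalent. Now apply
Theorem~\ref{thm:simple}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:nonzero}]
The top and bottom facets of \eqref{eq:graph} are equivalent by
Lemma~\ref{le:equiv}(d), and so give a nonzero mass linear function.
Conversely, suppose $\De$ has such a function. Each $Y_a$ is a bundle over
$\De_1$, so by Theorem~\ref{thm:3} we may assume that the function is
inessential. Then $F_i\sim F_j$ for some $i\ne j$. Take $\xi$ as in
\eqref{eq:xi} and write points as $u-z\xi$, with $u$ in the plane of $F_i$; this
splitting respects the lattice. Then $y_i=z$, $y_j=y_j(u)-z$, and the other
$y_k$ depend only on $u$. So $\De$ has the form \eqref{eq:graph} with $P=F_i$
and $g=y_j|_P$. It is a bundle if $F_i\cap F_j=\emptyset$, and an expansion
otherwise.
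\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further consequences}\label{s:more}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nothing in this section is needed for the classification above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Mass linear pairs in dimension $3$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We recover the descriptions of the functions themselves given in
\cite[Props.~4.6 and 4.14]{MT1}.

\begin{prop}\label{prop:Y}
The mass linear functions on $Y_a$ are the sums $\sum\ga_i\eta_i$ with
$$
\ga_1+\ga_2+\ga_3=\ga_4+\ga_5=a_1\ga_1+a_2\ga_2=0 .
$$
\end{prop}

\begin{proof}
We have $M_4=M_5$, and every relation satisfies $\ga_4+\ga_5=0$ by
Lemma~\ref{le:key}. So it suffices to find the relations among $M_1,M_2,M_3$.
Put $a_3=0$. Then $V=\frac12hs^2-\frac16(a_1+a_2)s^3$ and $\p_i=\p_s+a_i\p_h$
for $i\le3$, so Lemma~\ref{le:calc}(ii) gives $\p_1\p_2\p_3M_i=h-a_is$. Hence
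the stated equations are necessary. If $a\ne0$ they define a line, which
consists of relations by Lemma~\ref{le:three}. If $a=0$, then $M_1=M_2=M_3$.
\end{proof}

A {\bf $\De_1$ bundle over} a polygon $B$ is a polytope combinatorially
equivalent to $B\times\De_1$ whose two ends are parallel and have the same
conormals as $B$. The other facets are its {\bf base facets}.

\begin{prop}\label{prop:list}
For a nonzero mass linear function on a smooth $3$-dimensional polytope $\De$,
at least one of the following is true.
\begin{enumerate}
\item $\De$ is a bundle over $\De_1$ or a $1$-fold expansion, and just its top
and bottom facets are asymmetric.
\item $\De=\De_3$.
\item $\De=Y_a$, and both or neither of $F_4,F_5$ are asymmetric.
\item $\De$ is a $\De_1$ bundle over $\De_2$ or over $\De_1\times\De_1$, and
just its base facets are asymmetric.
\item $\De=\De_1\times\De_1\times\De_1$, and all six facets are asymmetric.
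\end{enumerate}
\end{prop}

\begin{proof}
If $\De$ is one of the $Y_a$, then (3) holds by Proposition~\ref{prop:Y}. Assume
it is not. By Theorem~\ref{thm:3} the function is inessential, so each
asymmetric facet is equivalent to another asymmetric facet. If there are just
two, the proof of Theorem~\ref{thm:nonzero} gives (1). Otherwise the asymmetric
facets include three equivalent facets or two separate equivalent pairs. By
\eqref{eq:xi}, two independent vectors annihilate the conormals of all remaining
facets. Those facets are therefore parallel, and $N\le6$.

If $N=4$ we have (2). If $N=5$, then $\sigma\ne0$ in Lemma~\ref{le:smooth}. So
$F_4$ and $F_5$ are parallel and $\eta_1,\eta_2,\eta_3$ span $\ft$. Then
$F_4\not\sim F_5$, neither is asymmetric by Lemma~\ref{le:key}, and (4) holds.

If $N=6$, we may number the facets so that $F_1\sim F_2$ and $F_3\sim F_4$ are
asymmetric, and $F_5$ is parallel to $F_6$. The functions $y_1+y_2$ and
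$y_3+y_4$ are constant on planes parallel to $F_5$, so $\De$ is a $\De_1$ bundle
over $\De_1\times\De_1$. If neither $F_5$ nor $F_6$ is asymmetric, we have (4).
Otherwise Lemma~\ref{le:key} shows that both are, and that $F_5\sim F_6$. The
three vectors \eqref{eq:xi} then form a basis on which $\eta_1+\eta_2$,
$\eta_3+\eta_4$ and $\eta_5+\eta_6$ vanish, which gives (5).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Products of simplices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[\bf Proof of Theorem~\ref{thm:all}]
In a product of simplices, Lemma~\ref{le:equiv}(d) shows that the equivalence
classes are the sets of facets coming from one factor. So (iii) implies (ii) and
(iv). We already know that (ii) implies (i).

Let $r$ be the number of classes. By \eqref{eq:xi}, $T$ contains the
$(N-r)$-dimensional space of vectors that sum to zero over each class. If
$r\le N-n$, the two spaces coincide, and $x\mapsto(y_1(x),\dots,y_N(x))$
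identifies $\De$ with the product of simplices
$$
\Bigl\{y\in\R^N_{\ge0}\ \Big|\ \sum_{i\in I}y_i=\sum_{i\in I}\ka_i
\text{ for each class }I\Bigr\}.
$$
In the smooth case this respects the lattices, since the $\eta_i$ generate
$\ell$. So it is enough to show that (i) and (iv) each imply $r\le N-n$. For
(iv) this is clear: a vertex misses $N-n$ facets, including one from each class.

Assume (i). Then $p_i=M_i/V$ is a linear form that vanishes on $T$. The identity
$\p_i(p_iV)=V$ shows that $p_i\,\p_iV$ is a nonzero constant times $V$. An
irreducible factor of $V$ that involves $\ka_i$ divides $\p_iV$ to a lower power
than it divides $V$, and so is proportional to $p_i$. Thus $V$ is a product of
powers of $m$ linear forms that vanish on $T$, and each $\ka_i$ occurs in
exactly one of them. These forms are independent, so $m\le N-n$. If $\ka_i$ and
$\ka_j$ occur in the same form, then $\p_iV$ and $\p_jV$ are proportional and
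$F_i\sim F_j$. Hence $r\le m\le N-n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLL} J. Curtis, T. Le and C. Lowen, On smooth combinatorial products of
simplices, arXiv:2609.25181.

\bibitem{Kl} P. Kleinschmidt, A classification of toric varieties with few
generators, {\it Aequationes Math.} {\bf 35} (1988), 254--266.

\bibitem{Mc} D. McDuff, The topology of toric symplectic manifolds,
{\it Geom. Topol.} {\bf 15} (2011), 145--190; arXiv:1004.3227.

\bibitem{MT1} D. McDuff and S. Tolman, Polytopes with mass linear functions,
part I, arXiv:0807.0900 (version of August 2009).

\bibitem{MT2} D. McDuff and S. Tolman, Polytopes with mass linear functions II:
the $4$-dimensional case, arXiv:1106.1623.

\bibitem{Sh} E. Shelukhin, Remarks on invariants of Hamiltonian loops,
arXiv:0905.1434.

\bibitem{Tim} V. Timorin, An analogue of the Hodge--Riemann relations for simple
convex polytopes, {\it Russ. Math. Surveys} {\bf 54}:2 (1999), 381--426.

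\bibitem{Vi} A. Vi\~na, Characteristic number associated to mass linear pairs,
arXiv:1106.2913.

\end{thebibliography}
\end{document}
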